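\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\bth}{\boldsymbol{\theta}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[2]{\medskip\noindent\underline{\em Step #1}\ \ #2.\par\smallskip\noindent}
\numberwithin{equation}{section}

\begin{document}

\title[Localization of bounded Beltrami fields]{Localization of bounded Beltrami fields: ABC flows, global smooth solutions and vortex reconnection}
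\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional Navier--Stokes equations with data obtained by cutting off a Beltrami field at a large scale. Ciampa and Luc\`a obtained global smooth solutions of arbitrary critical size for fields in $L^q$, $q<\infty$, and asked what happens for ABC flows. We treat all bounded Beltrami fields. The localized field dies out quickly and leaves behind a large-scale flow, which we compute. This gives a necessary and sufficient condition for uniform global regularity. It follows that every bounded Beltrami field, of any amplitude, has compactly supported localizations generating global smooth solutions. For the symmetric ABC flow every cut-off works. For any ABC flow of amplitude $M$, every positive cut-off works after its square is changed by $O(M^{-2})$. If the equations have a backward discretely self-similar solution, we show that some restriction on the cut-off is necessary. Finally, we obtain vortex reconnection in $\R^3$ for arbitrarily large data.
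\end{abstract}

\maketitle

\section{Introduction}
We consider the incompressible Navier--Stokes equations on $\R^3$,
\begin{equation}\label{ns}\tag{NS}
\begin{cases}
\partial_tu+(u\cdot\nabla)u+\nabla p=\nu\Delta u,\\
\dive u=0,\\
u(0,\cdot)=u_0.
\end{cases}
\end{equation}
We have two goals. The first is to decide when a localized Beltrami field generates a global smooth solution, without assuming that the field decays. The second is to produce vortex reconnection for large solutions. The map $u\mapsto\nu u(\nu t,x)$ changes viscosity $1$ into viscosity $\nu$, so we set $\nu=1$ except in the statement of Theorem \ref{T4}.

\subsection{Global smooth solutions}
The equations are invariant under $u\mapsto\lambda u(\lambda^2t,\lambda x)$. Data that are small in a critical space such as $L^3$ or $BMO^{-1}$ generate global smooth solutions \cite{K,KT}. These spaces embed in $\dot B^{-1}_{\infty,\infty}$, so a datum that is large in this last space is large in all of them. Chemin and Gallagher \cite{CG06,CG09} constructed global solutions with such data by requiring the quadratic term to be small along the heat flow.

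Beltrami fields, that is, solutions of $\curl B=\lambda B$ with $\lambda\ne0$, give the explicit solutions $e^{-\lambda^2t}B$. These have arbitrary size but infinite energy; see \cite{DZ} for their stability in the periodic case. Lei, Lin and Zhou \cite{LLZ} obtained finite energy solutions by cutting off Beltrami fields that decay like $1/|x|$. Ciampa and Luc\`a \cite{CL} considered the data
\begin{equation}\label{data}
u_0=M\curl(\phi_LB),\qquad\phi_L=\phi(\cdot/L),\qquad\|B\|_{L^\infty}=1.
\end{equation}
They proved that the solution is global for all large $L$, provided that $B\in L^q$ for some $q<\infty$. They left open the case $q=\infty$, and in particular that of the ABC flows
\begin{equation}\label{abc}
B=(a_3\sin x_3+a_2\cos x_2,\ a_1\sin x_1+a_3\cos x_3,\ a_2\sin x_2+a_1\cos x_1).
\end{equation}
This is the case studied here.

After a rescaling, and a reflection if $\lambda<0$, we may assume that $\lambda=1$, and we do so throughout. A \emph{profile} is a function $\phi\in\cP:=W^{3,2}\cap W^{3,\infty}(\R^3)$. This class contains the cut-offs of \cite{CL}. For a solution with lifespan $T^*$ we use the scaling invariant quantity
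$$
\cN(u):=\sup_{0<t<T^*}\sqrt t\,\|u(t)\|_{L^\infty},
$$
which is finite exactly when $T^*=\infty$. Let $u^L$ be the solution with datum \eqref{data}. We say that $(B,\phi,M)$ is \emph{regular} if
$$
\limsup_{L\to\infty}\cN(u^L)<\infty.
$$
In this case, for all large $L$, the solution $u^L$ is global, is smooth for $t>0$ and satisfies the energy identity. If $\phi(0)\neq0$, its datum has $\dot B^{-1}_{\infty,\infty}$ norm comparable to $M$ (Lemma \ref{size}).

We call $R$ a \emph{limit stress} of $B$ if $(B\otimes B)(L_n\,\cdot)\to R$ weakly-$*$ in $L^\infty$ for some sequence $L_n\to\infty$. If there is only one limit stress and it is constant, we call it the \emph{mean stress}. Fields in $L^q$, $q<\infty$, have mean stress zero. Periodic and almost periodic fields have a mean stress, and that of \eqref{abc} is
$$
R=\tfrac12\big(|a|^2I-\operatorname{diag}(a_1^2,a_2^2,a_3^2)\big).
$$
Our first result is the following.

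\begin{thm}\label{T1}
Let $B$ be a Beltrami field with $\|B\|_{L^\infty}=1$, let $M>0$ and let $\phi\in\cP$. Then $(B,\phi,M)$ is regular in each of the following cases.
\begin{enumerate}[(i)]
\item Every limit stress of $B$ is, at almost every point, a multiple of the identity.
\item $B$ has mean stress $\alpha I+\beta\,e\otimes e$, and $\phi$ is invariant under the rotations about the axis $\R e$.
\item $M^2\|\nabla(\phi^2)\|_{L^3}\le\varepsilon_0$, where $\varepsilon_0>0$ is an absolute constant. For every $M$ there are such profiles with $\phi\in C_c^\infty$, $0\le\phi\le1$ and $\phi=1$ on the unit ball.
\end{enumerate}
Moreover:
\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item Suppose that $B$ has a mean stress $R$, and that $\phi$ is positive, or nonnegative with compact support. Then $(B,\tilde\phi,M)$ is regular for some profile $\tilde\phi$ such that
\begin{equation}\label{near}
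\tilde\phi-\phi\ \text{ has compact support},\qquad0\le\tilde\phi^2-\phi^2\le KM^{-2},
\end{equation}
where $K$ depends only on $R$.
\end{enumerate}
\end{thm}

Case (i) contains the global existence theorem of \cite{CL}. It also covers the ABC flows with $|a_1|=|a_2|=|a_3|$, with no condition on $\phi$ or $M$. In both situations $L\ge Ce^{CM}$ suffices (Remark \ref{rate}), whereas the argument of \cite{CL} needs $\log L\gtrsim M^4$. Case (ii) covers all radial profiles when two of the $|a_j|$ agree. Case (iii) applies to every bounded Beltrami field, and (iv) to every ABC flow.

Theorem \ref{T1} rests on an exact description of the limit $L\to\infty$. The oscillating part of $u^L$ decays on the time scale $1$. During this time its Reynolds stress creates a flow of amplitude $M^2/L$ and length scale $L$. This flow has critical size, so it does not become negligible as $L$ grows. We denote by $\PP$ the Leray projector.

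\begin{thm}\label{T2}
Let $B,M,\phi$ be as in Theorem \ref{T1}, and let $R$ be a limit stress of $B$ along $L_n\to\infty$. Let $U$ be the solution of \eqref{ns} with the \emph{effective datum}
\begin{equation}\label{eff}
V=-\frac{M^2}2\,\PP\dive(\phi^2R)\in L^2\cap L^6,
\end{equation}
and let $T^*$ be its lifespan. Then, for every $0<t<T^*$,
$$
L_n\,u^{L_n}(L_n^2t,L_n\,\cdot)\longrightarrow U(t)\qquad\text{in }L^3(\R^3).
$$
The triple $(B,\phi,M)$ is regular if and only if $T^*=\infty$ for every limit stress of $B$.
\end{thm}

The transfer from high to low frequencies behind \eqref{eff} is a known mechanism. It appears in \cite{CG06} and in the ill-posedness result of Bourgain and Pavlovi\'c \cite{BP}, and it is iterated in the inverse cascades of \cite{CP,P,CH}. The proof of Theorem \ref{T1}(iv) uses the repeated squaring of amplitudes introduced by Palasek \cite{P}. We combine it with a closure argument in the style of Agrachev and Sarychev \cite{AS}, and with a rank-one decomposition of the kind used in convex integration \cite{DS}. The constraint in our setting is that only the scalar cut-off can be changed.

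\subsection{Arbitrary profiles}
One would like to know whether \emph{every} triple is regular. We do not decide this unconditionally, but we show that the answer depends on whether \eqref{ns} has singular solutions. By a \emph{backward discretely self-similar solution} we mean a nonzero mild solution $u\in C((-\infty,0);L^6)$ such that
\begin{equation}\label{dss}
u(t,x)=\mu^{-1}O\,u(\mu^{-2}t,\mu^{-1}O^{T}x)
\end{equation}
for some $\mu>1$ and some orthogonal matrix $O$. The usual Type I bound $|u|\le C(|x|+\sqrt{-t})^{-1}$ implies that $u(t)\in L^6$. Consider the following hypothesis.
\begin{itemize}
\item[(H)] Either \eqref{ns} has a backward discretely self-similar solution, or the data that blow up in finite time contain a nonempty open set of divergence-free fields in $L^3$.
\end{itemize}

\begin{thm}\label{T3}
\begin{enumerate}[(i)]
\item If every divergence-free datum in $L^2\cap L^3$ generates a global solution, then every triple $(B,\phi,M)$ is regular.
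\item Assume {\rm(H)}. Then there are a bounded Beltrami field $B$, a nonnegative $\phi\in C_c^\infty$, a number $M$ and a sequence $L_n\to\infty$ such that every $u^{L_n}$ blows up in finite time.
\item Assume {\rm(H)}. Let $B,\phi,M$ be as in Theorem \ref{T1}(iv), and suppose that $R$ is not a multiple of the identity. Then there is a compact set $\mathcal K\subset\cP$ of profiles satisfying \eqref{near} with two properties. First, $(B,\tilde\phi,M)$ is not regular for some $\tilde\phi\in\mathcal K$. Second, for every large $L$ there is $\tilde\phi\in\mathcal K$ such that the solution with datum $M\curl(\tilde\phi_LB)$ blows up in finite time.
\end{enumerate}
\end{thm}

Thus, under (H), the theorem of \cite{CL} is false for $q=\infty$. Also under (H), an ABC flow is regular for all profiles if and only if $|a_1|=|a_2|=|a_3|$.

Blow-up with a smooth force was obtained in \cite{O}; see also \cite{LR}. According to \cite[Section 1.4]{LR}, Alp\"oge and Buckmaster have announced Type I blow-up without a force, based on a backward discretely self-similar profile and on a numerical certificate that was still to be released. We have not examined that work and we do not use it. If it is confirmed, with a profile in $L^6$, then (H) holds.

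\subsection{Vortex reconnection}
The vortex lines of $u(t)$ are the integral curves of $\curl u(t)$. A solution shows vortex reconnection if, for two different times, no homeomorphism of $\R^3$ maps the vortex lines at the first time onto those at the second. The first rigorous examples are periodic \cite{ELP}. In \cite{CL} examples were constructed on $\R^3$ by following the zeros of the vorticity, for small data. For large solutions of the MHD system see \cite{LP}. Using the same invariant, we remove the smallness.

\begin{thm}\label{T4}
For all $\nu,T,M>0$ there is a divergence-free $u_0\in\bigcap_kH^k(\R^3)$ with $\|u_0\|_{\dot B^{-1}_{\infty,\infty}}\ge M$ and the following properties. The solution of \eqref{ns} is global and smooth. Its vorticity has no zeros at time $0$ and has a hyperbolic zero at time $T$. In particular, the solution shows vortex reconnection.
\end{thm}

\subsection*{Organization of the paper}
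Section \ref{S2} contains the notation and the known results that we use. In Section \ref{S3} we analyze the initial layer and prove Theorem \ref{T2}. In Section \ref{S4} we construct the modified profiles and prove Theorem \ref{T1}. Theorems \ref{T3} and \ref{T4} are proved in Sections \ref{S5} and \ref{S6}.

\section{Notations and preliminaries}\label{S2}

\subsection{Functional spaces}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$. The subscript $\sigma$ denotes divergence-free fields, and $C_b^2$ is the space of fields with bounded continuous derivatives up to order two. We use the norm $\|f\|_{\dot B^{-1}_{\infty,\infty}}=\sup_{t>0}\sqrt t\,\|e^{t\Delta}f\|_\infty$. For $1<p<\infty$ the projector $\PP$ is bounded on $L^p$, and for $p\le q\le\infty$
\begin{equation}\label{heat}
\|e^{t\Delta}f\|_q\lesssim t^{-\frac32(\frac1p-\frac1q)}\|f\|_p,\qquad
\|e^{t\Delta}\PP\dive F\|_q\lesssim t^{-\frac12-\frac32(\frac1p-\frac1q)}\|F\|_p.
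\end{equation}
We write $h_n\rightsquigarrow h$ if $h_n$ is bounded in $L^3\cap L^6$ and $e^{t\Delta}h_n\to e^{t\Delta}h$ in $L^3$ for every $t>0$.

\begin{lem}\label{basic}
\begin{enumerate}[(a)]
\item If $F_n\to F$ weakly-$*$ in $L^\infty$ and $g_n\to g$ in $L^3\cap L^6$, then $\PP(F_ng_n)\rightsquigarrow\PP(Fg)$.
\item The fields $\PP(\partial_1g_1,\partial_2g_2,0)$, with $g_1,g_2\in C_c^\infty$, are dense in $L^3_\sigma$.
\item For all $r,\varepsilon>0$ there is $\chi\in C_c^\infty$ with $0\le\chi\le1$, $\chi=1$ on $\{|x|\le r\}$ and $\|\nabla\chi\|_3\le\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume that $g_n=g$. Then $e^{t\Delta}((F_n-F)g)$ tends to zero pointwise and is dominated by $Ce^{t\Delta}|g|\in L^3$.

(b) If $Z\in L^{3/2}_\sigma$ annihilates these fields, then $\partial_1Z_1=\partial_2Z_2=0$. Hence also $\partial_3Z_3=0$, and integrability forces $Z=0$.

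(c) Let $\psi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Then $\chi=\psi(\ell^{-1}\log(|x|/r))$ satisfies $\|\nabla\chi\|_3^3\lesssim\ell^{-2}$. Take $\ell$ large.
\end{proof}

\subsection{Beltrami fields and shear waves}
A \emph{wave} of type $\kappa\in\{0,1\}$ is a smooth bounded field $b$ such that
$$
\dive b=0,\qquad\Delta b=-b,\qquad\dive Q=0,\quad\text{where }Q:=b\otimes b-\tfrac\kappa2|b|^2I.
$$
Bounded Beltrami fields are waves of type $1$. The shear flows $\zeta\sin(k\cdot x)$, with $|k|=1$ and $\zeta\perp k$, are waves of type $0$. We put $A:=\curl b$, so that $\curl A=b$. For a Beltrami field $A=b$. Since $e^{t\Delta}b=e^{-t}b$, we have $\|\nabla^jb\|_\infty\le C_j\|b\|_\infty$ for all $j$.

\subsection{Some results on the Navier--Stokes equations}
For $p\in\{3,6\}$ and $V\in L^p_\sigma$ there is a unique maximal mild solution in $C([0,T^*(V));L^p)$. It is smooth for $t>0$, and we denote it by $S_tV$. For $V\in L^3\cap L^6$ the two solutions and their lifespans coincide. We set
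$$
\cG:=\{V\in L^3_\sigma:\ T^*(V)=\infty\}.
$$

\begin{prop}\label{known}
\begin{enumerate}[(a)]
\item If $T^*(V)<\infty$, then $\|S_tV\|_6$ and $\|S_tV\|_\infty$ tend to infinity as $t\uparrow T^*(V)$. If $V\in H^2$, the solution belongs to $C([0,T^*(V));H^2)$ and satisfies the energy identity.
\item For $T>0$ the set $\{V:T^*(V)>T\}$ is open in $L^p_\sigma$. On this set the solution depends continuously on $V$ in $C([0,T];L^p)$. The map $S_T$ is $C^1$ with values in $L^p\cap L^6\cap C_b^2$, and its derivative is given by the linearized equation.
\item The set $\cG$ is open in $L^3_\sigma$ and contains $0$. The function $V\mapsto\sup_{t>0}\sqrt t\,\|S_tV\|_\infty$ is locally bounded on $\cG$.
\item Axisymmetric fields in $H^2_\sigma$ without swirl belong to $\cG$.
\end{enumerate}
\end{prop}

Parts (a) and (b) are the classical local theory \cite{K,Lem,RRS}. By \cite{GIP}, global solutions tend to zero in $L^3$ and are stable. Together with Kato's estimates for small data and for short times \cite{K}, this gives (c). Part (d) is the theorem of Ladyzhenskaya and of Ukhovskii and Yudovich, in the form proved in \cite{LMNP}.

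\section{The effective datum}\label{S3}
We work at the scale of the cut-off. The function $U^L(t,x):=Lu^L(L^2t,Lx)$ solves \eqref{ns} with datum $\curl(\phi\,MB(L\,\cdot))$, and $\cN(U^L)=\cN(u^L)$. For later use we allow general waves and an additional datum $h$.

\subsection{The initial layer}
In this subsection constants depend only on an upper bound for $\|\phi\|_\cP$.

\begin{lem}\label{layer}
Let $b$ be a wave with $\|b\|_\infty\le m$, and let $\phi\in\cP$, $N\ge1$, $h\in H^2_\sigma$. Put
$$
v_0=\curl\big(\phi\,A(N\,\cdot)\big),\qquad G=-\tfrac12\PP\big(Q(N\,\cdot)\nabla(\phi^2)\big),\qquad U(t)=S_t(v_0+h).
$$
There are constants $C_1,c>0$ such that, with
$$
\Lambda=C_1e^{C_1m}(1+\|h\|_3+\|h\|_6),\qquad t_0=c\Lambda^{-4},
$$
the solution exists on $[0,t_0]$ and satisfies, for $0<t\le t_0$,
\begin{gather}
\big\|U(t)-e^{-N^2t}v_0-e^{t\Delta}(h+G)\big\|_3\lesssim\Lambda^2\Big(\sqrt t+\frac1{N\sqrt t}\Big),\label{L3}\\
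\sqrt t\,\|U(t)\|_\infty\lesssim\Lambda.\label{Linf}
\end{gather}
\end{lem}

\begin{proof}
We write $f_N=f(N\,\cdot)$, and we put $v=e^{-N^2t}v_0$ and $w=U-v$. Throughout, $p\in\{3,6\}$. We take $C_1$ so large that $\Lambda\ge(1+m)^2$.

\step{1}{The equation for $w$}
We have $v_0=N\phi b_N+\nabla\phi\wedge A_N$. Hence
\begin{equation}\label{v0}
\|v_0\|_p+\|v_0\|_\infty\lesssim mN,\qquad\|\nabla v_0\|_\infty\lesssim mN^2,\qquad\|G\|_p\lesssim m^2.
\end{equation}
Since $\Delta A_N=-N^2A_N$,
$$
\partial_tv-\Delta v=-e^{-N^2t}\curl Y,\qquad Y=(\Delta\phi)A_N+2(\nabla\phi\cdot\nabla)A_N,
$$
with $\|Y\|_p\lesssim mN$ and $\|\nabla Y\|_p\lesssim mN^2$. Next, $v_0\otimes v_0=N^2\phi^2b_N\otimes b_N+Z$, with $\|Z\|_p\lesssim m^2N$ and $\|\nabla Z\|_p\lesssim m^2N^2$. As $\PP$ annihilates gradients and $\dive Q_N=0$,
$$
\PP\dive(\phi^2b_N\otimes b_N)=\PP\dive(\phi^2Q_N)=-2G.
$$
A curl is the divergence of an antisymmetric matrix. Therefore $w(0)=h$ and
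\begin{equation}\label{weq}
\partial_tw-\Delta w+\PP\dive(v\otimes w+w\otimes v+w\otimes w)=F:=2N^2e^{-2N^2t}G-\PP\dive H,
\end{equation}
where
\begin{equation}\label{FH}
\|H(t)\|_p\lesssim(1+m)^2Ne^{-N^2t},\qquad\|F(t)\|_p\lesssim(1+m)^2N^2e^{-N^2t}.
\end{equation}

\step{2}{Bounds in $L^3$ and $L^6$}
Both $v$ and $w$ are divergence-free, so $\dive(v\cdot\nabla w)=\dive(w\cdot\nabla v)$. Thus \eqref{weq} reads
$$
\partial_tw-\Delta w+(v+w)\cdot\nabla w+w\cdot\nabla v+\nabla q_1+\nabla q_2=F,
$$
where $-\Delta q_1=2\dive(w\cdot\nabla v)$ and $-\Delta q_2=\partial_i\partial_j(w_iw_j)$. In particular $\|\nabla q_1\|_p\lesssim\|\nabla v\|_\infty\|w\|_p$.

We multiply by $|w|^{p-2}w$ and integrate, which is allowed because $w\in C_tH^2\cap C^1_tL^2$. The transport term vanishes, and the viscous term is at least $D:=\int|w|^{p-2}|\nabla w|^2$. Integration by parts and the Calder\'on--Zygmund inequality in $L^{(p+2)/2}$ give
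$$
\Big|\int\nabla q_2\cdot|w|^{p-2}w\Big|\le\tfrac12D+C\int q_2^2|w|^{p-2}\le\tfrac12D+C\|w\|_{p+2}^{p+2}.
$$
By the H\"older inequality, and the Sobolev inequality for $|w|^{p/2}$,
$$
\|w\|_{p+2}^{p+2}\le\|w\|_6^2\,\|w\|_p^{p/2}\,\|w\|_{3p}^{p/2}\lesssim\|w\|_6^2\,\|w\|_p^{p/2}D^{1/2}.
$$
Young's inequality, \eqref{v0} and \eqref{FH} now yield
$$
\frac{\de}{\de t}\|w\|_p\lesssim\big(mN^2e^{-N^2t}+\|w\|_6^4\big)\|w\|_p+(1+m)^2N^2e^{-N^2t}.
$$
As long as $\int_0^t\|w\|_6^4\le1$, Gronwall's lemma gives
\begin{equation}\label{wLp}
\|w(t)\|_3+\|w(t)\|_6\le\Lambda,
\end{equation}
provided that $C_1$ is large. If $c\le1/2$, a continuity argument and Proposition \ref{known}(a) show that $U$ exists and \eqref{wLp} holds on $[0,t_0]$.

\step{3}{Duhamel's formula}
Put $H'=H+v\otimes w+w\otimes v$. Then $\|H'(s)\|_p\lesssim\Lambda^2Ne^{-N^2s}$, and
\begin{equation}\label{duh}
w(t)=e^{t\Delta}h+\int_0^t2N^2e^{-2N^2s}e^{(t-s)\Delta}G\,\de s-\int_0^te^{(t-s)\Delta}\PP\dive(H'+w\otimes w)\,\de s.
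\end{equation}
Splitting the integral at $t/2$, one finds
\begin{equation}\label{elem}
\int_0^t(t-s)^{-\alpha}N^2e^{-N^2s}\,\de s\le C_\alpha t^{-\alpha},\qquad0\le\alpha<1.
\end{equation}
By \eqref{heat}, \eqref{elem} and $\|w\otimes w\|_3\le\Lambda^2$, the last integral in \eqref{duh} is bounded in $L^3$ by the right-hand side of \eqref{L3}. Moreover, $\|e^{(t-s)\Delta}G-e^{t\Delta}G\|_3\lesssim\sqrt{s/t}\,\|G\|_3$ for $0\le s\le t$. Hence the first integral differs from $e^{t\Delta}G$ by at most
$$
C\Big(\frac1{N\sqrt t}+e^{-2N^2t}\Big)\|G\|_3\lesssim\frac\Lambda{N\sqrt t}.
$$
This proves \eqref{L3}.

Finally, let $y=\sup_{0<t\le t_0}t^{1/4}\|w(t)\|_\infty$, which is finite. We apply \eqref{heat} from $L^6$ to $L^\infty$ in \eqref{duh}. Using \eqref{elem} and the bounds $\|H'(s)\|_6\lesssim\Lambda^2s^{-1/2}$ and $\|w\otimes w(s)\|_6\le\Lambda ys^{-1/4}$, we obtain
$$
y\lesssim\Lambda^2+\Lambda t_0^{1/4}y.
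$$
If $c$ is small, then $y\lesssim\Lambda^2$, so $\sqrt t\,\|w\|_\infty\lesssim\Lambda$. Since $\sqrt t\,\|v\|_\infty\lesssim m$, this gives \eqref{Linf}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
We prove a more general statement.

\begin{prop}\label{limit}
Let $N_n\to\infty$. Let $b_n$ be uniformly bounded waves of the same type such that $(b_n\otimes b_n)(N_n\,\cdot)\to R$ weakly-$*$ in $L^\infty$. Let $\phi_n\to\phi$ in $\cP$, and let $h_n\in H^2_\sigma$ satisfy $h_n\rightsquigarrow h$. Put
$$
U_n(t)=S_t\big(\curl(\phi_nA_n(N_n\,\cdot))+h_n\big),\qquad V=h-\tfrac12\PP\dive(\phi^2R).
$$
\begin{enumerate}[(a)]
\item If $0<t<T^*(V)$, then $U_n(t)$ is defined for large $n$ and tends to $S_tV$ in $L^3\cap C^2_b$.
\item If $V\in\cG$, then $\limsup_n\cN(U_n)<\infty$. Otherwise $\cN(U_n)\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
The tensors $Q_n(N_n\,\cdot)$ converge weakly-$*$ to $\bar Q=R-\frac\kappa2(\tr R)I$, which is therefore divergence-free. Hence
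\begin{equation}\label{divform}
\PP\dive(\phi^2R)=\PP\big(\bar Q\,\nabla(\phi^2)\big)\in L^2\cap L^6,
\end{equation}
and $h_n+G_n\rightsquigarrow V$ by Lemma \ref{basic}(a). Lemma \ref{layer} applies with $\Lambda$ and $t_0$ independent of $n$. For fixed $t\in(0,t_0]$ it gives
$$
\limsup_n\|U_n(t)-V\|_3\le C\Lambda^2\sqrt t+\|e^{t\Delta}V-V\|_3.
$$
The right-hand side tends to zero with $t$. So there are times $t_n\to0$ such that $U_n(t_n)\to V$ in $L^3$. Since $U_n(t)=S_{t-t_n}U_n(t_n)$, Proposition \ref{known}(b) gives the convergence in $L^3$. Applying that proposition again from time $t/2$ gives the convergence in $C_b^2$. This proves (a).

If $V\in\cG$, then $\sqrt{t-t_n}\,\|U_n(t)\|_\infty\le C$ for $t>t_n$ and large $n$, by Proposition \ref{known}(c). Together with \eqref{Linf}, this bounds $\cN(U_n)$. If $V\notin\cG$, then by (a) we have $\liminf_n\cN(U_n)\ge\sqrt t\,\|S_tV\|_\infty$ for all $t<T^*(V)$. The right-hand side is unbounded.
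\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Apply Proposition \ref{limit} with $b_n=MB$, $N_n=L_n$, $\phi_n=\phi$ and $h_n=0$. This gives the convergence, and it shows that the triple is not regular if some effective datum lies outside $\cG$. Conversely, suppose that the triple is not regular. Then $\cN(u^{L_n})\to\infty$ for some $L_n\to\infty$. A subsequence has a limit stress, and by part (b) its effective datum is not in $\cG$.
\end{proof}

\begin{rem}\label{unif}
Proposition \ref{limit} allows all the data to vary with $n$, so it yields uniform convergence in compact families. Let the data depend on a parameter $\theta$ in a compact metric space. Suppose that the hypotheses hold whenever $\theta_n\to\theta$, with a limit $V_\theta$ that is continuous in $L^3$. Then $\min_\theta T^*(V_\theta)>0$, and for smaller $t>0$ the convergence in (a) is uniform in $\theta$. Indeed, a sequence $\theta_n$ violating this would have a convergent subsequence, contradicting (a).
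\end{rem}

\section{Solutions with large data}\label{S4}

\subsection{Construction of the initial data}
We first check that the data are large.

\begin{lem}\label{size}
The data \eqref{data} satisfy $\|u_0\|_{\dot B^{-1}_{\infty,\infty}}\lesssim M\|\phi\|_\infty$ and
$$
\liminf_{L\to\infty}\|u_0\|_{\dot B^{-1}_{\infty,\infty}}\ge e^{-1}M|\phi(0)|.
$$
\end{lem}

\begin{proof}
The upper bound follows from $\|e^{t\Delta}\nabla f\|_\infty\lesssim t^{-1/2}\|f\|_\infty$. For the lower bound, dominated convergence gives $e^\Delta u_0(x)\to e^{-1}M\phi(0)B(x)$ for every $x$.
\end{proof}

We now show that, if the mean stress is anisotropic, a small change of the profile can steer the effective flow close to any prescribed state. Section \ref{S5} requires this with parameters. Let $\Theta$ be the closed unit ball of $\R^d$, which is a point if $d=0$.

\begin{prop}\label{control}
Let $R$ be a symmetric matrix that is not a multiple of the identity. There is $K=K(R)$ with the following property. Let $M,\delta>0$ and $\gamma\in C(\Theta;L^3_\sigma)$. Let $\phi\in\cP$ be positive, or nonnegative with compact support. Then there are $t>0$ and a continuous family of profiles $\phi_\theta$, $\theta\in\Theta$, satisfying \eqref{near}, such that the fields $V_\theta=-\frac{M^2}2\PP\dive(\phi_\theta^2R)$ obey
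$$
T^*(V_\theta)>t,\qquad\|S_tV_\theta-\gamma(\theta)\|_3<\delta\qquad\text{for all }\theta\in\Theta.
$$
\end{prop}

\begin{proof}
The flow acts pointwise in $\theta$ on $X=C(\Theta;L^3_\sigma)$. As $\Theta$ is compact, it is a continuous local semiflow on $X$. The constant $K$ is chosen in Step 4. Let $\cC$ be the closure in $X$ of the union of the forward orbits of all families $V_\theta$ as in the statement. Then $\cC$ is closed and forward invariant. It suffices to prove that $\cC=X$, since a time $t=0$ can be replaced by a small positive time.

For an open ball $\Omega$, let $\mathcal F(\Omega)$ consist of the functions of $(\theta,x)$ that are smooth in $x$, have jointly continuous $x$-derivatives, and vanish for $x$ outside a compact subset of $\Omega$. Sup norms are taken over $(\theta,x)$.

\step{1}{One wave}
Let $W\in C(\Theta;H^2_\sigma)$, $a\in\mathcal F(\Omega)$ and $|k|=1$. Put $R'=R-(k\cdot Rk)I$ and $\zeta=\zeta(k):=R'k$, so that $\zeta\perp k$. We claim that
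\begin{equation}\label{onewave}
W+\PP\dive\big(a\cos(Nk\cdot x)R\big)\in\cC\ \text{ for all }N\quad\Longrightarrow\quad W-\tfrac14\PP\dive(a^2\zeta\otimes\zeta)\in\cC.
\end{equation}
Consider the shear wave $b=-\zeta\sin(k\cdot x)$, for which $A=-(k\wedge\zeta)\cos(k\cdot x)$. Replacing $R$ by $R'$ changes the divergence by a gradient. Hence
\begin{align*}
\PP\dive\big(a\cos(Nk\cdot x)R\big)&=\PP\big(Na\,b(N\,\cdot)+\cos(Nk\cdot x)R'\nabla a\big)\\
&=\curl\big(aA(N\,\cdot)\big)+\PP\big(\cos(Nk\cdot x)\,[R'\nabla a+\nabla a\wedge(k\wedge\zeta)]\big).
\end{align*}
The last term $\rightsquigarrow0$ by Lemma \ref{basic}(a), and $(b\otimes b)(N\,\cdot)\to\frac12\zeta\otimes\zeta$ weakly-$*$. Let $W_N$ and $W_\infty$ be the two families in \eqref{onewave}. By Proposition \ref{limit} and Remark \ref{unif}, $S_tW_N\to S_tW_\infty$ in $X$ for small $t>0$. Thus $S_tW_\infty\in\cC$, and letting $t\to0$ proves the claim.

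\step{2}{Six directions}
Let $n$ be a unit vector that is not an eigenvector of $R$. Choose an orthonormal basis $k,k'$ of $n^\perp$ with $k\cdot Rk'=0$. Then $\zeta(k)=(n\cdot Rk)n$ and $\zeta(k')=(n\cdot Rk')n$. These do not both vanish, because $Rn$ is not parallel to $n$.

The unit eigenvectors of $R$ form a null set in the sphere. So we can rotate the six vectors $(e_i\pm e_j)/\sqrt2$, $i<j$, into vectors $n_1,\dots,n_6$ none of which is an eigenvector. We fix unit vectors $k_j$ with $\zeta(k_j)=\mu_jn_j$ and $\mu_j\neq0$. The matrices $n_j\otimes n_j$ form a basis of the symmetric matrices, and their sum is $2I$. We write
$$
\Sigma=\sum_j\ell_j(\Sigma)\,n_j\otimes n_j,\qquad|\ell_j(\Sigma)|\le C_0|\Sigma|.
$$

\step{3}{Squaring the amplitude}
Fix $W\in H^2_\sigma$ and $\Omega$. For $r>0$ consider the property
\begin{equation}\tag{$P_r$}
W+\PP\dive(gR)\in\cC\qquad\text{for all }g\in\mathcal F(\Omega)\text{ with }\|g\|_\infty\le r.
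\end{equation}
Assume $(P_r)$, and let $a_j\in\mathcal F(\Omega)$ satisfy $\|a_j\|_\infty\le r/6$. Then, for all $N_1,\dots,N_6$,
$$
W+\sum_{j=1}^6\PP\dive\big(a_j\cos(N_jk_j\cdot x)R\big)\in\cC.
$$
We apply \eqref{onewave} to one wave at a time, each time with the remaining frequencies fixed but arbitrary. After six applications we get
\begin{equation}\label{six}
W-\tfrac14\sum_j\PP\dive\big(\mu_j^2a_j^2\,n_j\otimes n_j\big)\in\cC.
\end{equation}
Let $\Sigma\neq0$ be symmetric with entries in $\mathcal F(\Omega)$. Choose $\psi\in C_c^\infty(\Omega)$ with $0\le\psi\le1$ and $\psi=1$ on the support of $\Sigma$. Put
$$
s=2C_0\|\Sigma\|_\infty,\qquad a_j=2\mu_j^{-1}\psi\sqrt{s-\ell_j(\Sigma)}\in\mathcal F(\Omega).
$$
Then $-\frac14\sum_j\mu_j^2a_j^2\,n_j\otimes n_j=\Sigma-2s\psi^2I$, and $\|a_j\|_\infty\le C(R)\|\Sigma\|_\infty^{1/2}$. By \eqref{six} there is $c=c(R)>0$ such that $(P_r)$ implies
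\begin{equation}\label{anySigma}
W+\PP\dive\Sigma\in\cC
\end{equation}
whenever $\|\Sigma\|_\infty\le cr^2$. Taking $\Sigma=gR$, we see that $(P_r)$ implies $(P_{2r})$ if $r\ge r_0:=2|R|/c$. Consequently, $(P_{r_0})$ implies \eqref{anySigma} for every $\Sigma$, with no restriction on its size.

\step{4}{Choice of the profiles}
Put $K=6r_0$. Let $\Omega$ be a large ball, containing $\supp\phi$ if this set is compact. Let $\chi\in C_c^\infty$ satisfy $0\le\chi\le1$ and $\chi=1$ near $\overline\Omega$. For $g\in\mathcal F(\Omega)$ with $\|g\|_\infty\le r_0$, define
$$
\phi_\theta=\big(\phi^2+2M^{-2}(2r_0\chi^2-g)\big)^{1/2}.
$$
If $\phi>0$, the radicand is positive everywhere. If $\phi$ has compact support, the radicand is positive near $\overline\Omega$, and $\phi_\theta$ is a multiple of $\chi$ outside $\Omega$. In both cases $\phi_\theta$ is a continuous family of profiles satisfying \eqref{near}. Its effective datum is $W+\PP\dive(gR)$, where
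$$
W=V-2r_0\,\PP\big(R\nabla(\chi^2)\big),\qquad V=-\tfrac{M^2}2\PP\dive(\phi^2R).
$$
So $(P_{r_0})$ holds, and \eqref{anySigma} holds for all $\Sigma$. By Lemma \ref{basic}(c) we can let $\|\nabla\chi\|_3\to0$. Since $\Omega$ is arbitrarily large, $V+\PP\dive\Sigma\in\cC$ for every compactly supported smooth family $\Sigma$. These elements are dense in $X$, by Lemma \ref{basic}(b) and a partition of unity on $\Theta$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
By Theorem \ref{T2}, it is enough to show that the effective data belong to $\cG$.

In case (i), $\dive(\phi^2R)$ is a gradient, so $V=0$.

In case (ii), $V$ is a constant multiple of $\PP\big((e\cdot\nabla(\phi^2))\,e\big)\in H^2$. The function $\phi$ is invariant under all orthogonal maps that fix $e$, including reflections, and $\PP$ commutes with these maps. Hence $V$ is axisymmetric without swirl, and Proposition \ref{known}(d) applies.

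In case (iii), formula \eqref{divform} gives $\|V\|_3\le CM^2\|\nabla(\phi^2)\|_3$ with an absolute constant $C$. So $V\in\cG$ if $\varepsilon_0$ is small. Lemma \ref{basic}(c) provides the required profiles.

In (iv), if $R$ is a multiple of the identity we take $\tilde\phi=\phi$. Otherwise we apply Proposition \ref{control} with $d=0$ and $\gamma=0$, and with $\delta$ so small that the ball of radius $\delta$ in $L^3_\sigma$ lies in $\cG$. \qed

\begin{rem}\label{rate}
Suppose that $B\in L^q$ with $q<\infty$, or that $B$ is periodic and its mean stress is a multiple of $I$. Then $u^L$ is global for $L\ge Ce^{CM}$, where $C=C(B,\phi)$. Indeed, \eqref{L3} with $N=L$ and $t=1/L$ gives
$$
\|U^L(1/L)\|_3\le\|e^{\Delta/L}G\|_3+Ce^{CM}L^{-1/2}.
$$
In the first case we may take $q\ge6$, and H\"older's inequality gives $\|G\|_3\lesssim M^2L^{-6/q}$. In the second case the mean of $Q$ does not contribute to $G$, and the rest of $Q$ is a sum of derivatives of bounded periodic tensors. An integration by parts then gives $\|e^{\Delta/L}G\|_3\lesssim M^2L^{-1/2}$. In both cases $U^L(1/L)$ is small in $L^3$.
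\end{rem}

\section{Solutions that blow up}\label{S5}

\subsection{Blow-up of finite codimension}
Our constructions only approximate a given state, and a blow-up may be unstable. The next lemma shows that under (H) finitely many parameters suffice to reach a singular solution exactly. The proof is a standard stable manifold argument; compare \cite{JS} for the spectral analysis of forward self-similar solutions.

\begin{lem}\label{codim}
Assume {\rm(H)}. There are $d\ge0$, $\gamma\in C(\Theta;L^3_\sigma)$, $\delta>0$, and a continuous map $\Gamma$ from the $\delta$-neighbourhood of $\gamma(\Theta)$ in $L^3_\sigma$ to $\R^d$, such that
\begin{equation}\label{Gamma}
\Gamma(W)=0\ \Rightarrow\ W\notin\cG,\qquad\quad\|W-\gamma(\theta)\|_3<\delta\ \Rightarrow\ |\Gamma(W)-\theta|\le1.
\end{equation}
In particular, every $\gamma'\in C(\Theta;L^3_\sigma)$ at distance less than $\delta$ from $\gamma$ takes a value outside $\cG$.
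\end{lem}

\begin{proof}
The last assertion follows from Brouwer's theorem applied to $\theta\mapsto\theta-\Gamma(\gamma'(\theta))$. If the complement of $\cG$ has an interior point, we take $d=0$. So let $u$ satisfy \eqref{dss}, and put
$$
W_*=u(-1),\qquad\tau=1-\mu^{-2},\qquad\mathcal DW=\mu^{-1}O\,W(\mu^{-1}O^T\,\cdot),\qquad\Psi=\mathcal DS_\tau.
$$
Then $W_*\neq0$, the map $\Psi$ is $C^1$ near $W_*$ in $L^6_\sigma$, and $\Psi(W_*)=W_*$. Moreover, $\|\mathcal DW\|_6=\mu^{-1/2}\|W\|_6$ and $S_t\mathcal D=\mathcal DS_{t/\mu^2}$. Hence $\Psi^n=\mathcal D^nS_{\tau_n}$ with $\tau_n=1-\mu^{-2n}$. If $\Psi^n(W)\to W_*$, then $\|S_{\tau_n}W\|_6\to\infty$, so $W$ blows up.

\step{1}{The linearization}
Let $z(s)$ solve the equation linearized around $S_sW_*$, with datum $z_0$. The derivative $\mathcal A$ of $\Psi$ at $W_*$ is
$$
\mathcal Az_0=\mathcal De^{\tau\Delta}z_0-\mathcal D\int_0^\tau e^{(\tau-s)\Delta}\PP\dive\big(S_sW_*\otimes z(s)+z(s)\otimes S_sW_*\big)\,\de s.
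$$
The first operator has norm at most $\mu^{-1/2}$. We claim that the second is compact. Let $z_0^n\to0$ weakly in $L^6$. Then $z^n$ is bounded in $C([0,\tau];L^6)$, and $z^n(s)\to0$ weakly for each $s$. For $s>0$, Duhamel's formula bounds $z^n(s)$ in $W^{1/4,6}$, so $z^n(s)\to0$ strongly in $L^6_{\rm loc}$. Since $S_sW_*\in L^6$, we get $S_sW_*\otimes z^n(s)\to0$ in $L^3$. By \eqref{heat} and dominated convergence, the integral tends to zero in $L^6$. This proves the claim.

It follows that the spectrum of $\mathcal A$ outside the closed disc of radius $\mu^{-1/2}$ consists of isolated eigenvalues of finite multiplicity. Choose $\rho\in(\mu^{-1/2},1)$ such that the circle of radius $\rho$ misses the spectrum. Let $\Pi_s$ and $\Pi_u$ be the spectral projections for the inside and the outside of this circle. The range of $\Pi_u$ has finite dimension $d$, and we identify it with $\R^d$.

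\step{2}{The stable manifold}
The map $E(z)=\Psi(W_*+z)-W_*-\mathcal Az$ vanishes at $0$, and its Lipschitz constant is arbitrarily small near $0$. For small $y=\Pi_sy$, consider the system
$$
z_n=\mathcal A^ny+\sum_{0\le k<n}\mathcal A^{n-1-k}\Pi_sE(z_k)-\sum_{k\ge n}\mathcal A^{n-1-k}\Pi_uE(z_k),\qquad n\ge0.
$$
Its right-hand side is a contraction on a small ball for the norm $\sup_n\rho^{-n}\|z_n\|_6$. The solution satisfies $W_*+z_n=\Psi^n(W_*+z_0)$ and $z_0=y+\sigma(y)$, where $\sigma$ is Lipschitz, takes values in $\R^d$ and vanishes at $0$. Define
$$
\Gamma_0(W_*+z)=\Pi_uz-\sigma(\Pi_sz).
$$
The zeros of $\Gamma_0$ blow up, and $\Gamma_0(W_*+\theta)=\theta$. So there is $\delta_0>0$ such that $|\Gamma_0(W)-\theta|\le1$ whenever $\theta\in\Theta$ and $\|W-W_*-\theta\|_6<3\delta_0$.

\step{3}{Passage to $L^3$}
By density, there is an affine map $\gamma:\Theta\to L^3_\sigma\cap L^6$ with $\|\gamma(\theta)-W_*-\theta\|_6<\delta_0$. Choose $t>0$ such that $\|S_t\gamma(\theta)-\gamma(\theta)\|_6<\delta_0$ for all $\theta$. By Proposition \ref{known}(b) and compactness, there is $\delta>0$ such that $\|W-\gamma(\theta)\|_3<\delta$ implies $\|S_tW-S_t\gamma(\theta)\|_6<\delta_0$. Then $\Gamma=\Gamma_0\circ S_t$ satisfies \eqref{Gamma}.
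\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Part (i) follows from Theorem \ref{T2}, since effective data belong to $L^2\cap L^3$. For the other parts, let $\gamma,\delta,\Gamma$ be given by Lemma \ref{codim}.

\begin{proof}[Proof of (iii)]
Take $t$ and $\phi_\theta$ from Proposition \ref{control}, and let $\mathcal K=\{\phi_\theta:\theta\in\Theta\}$. By Lemma \ref{codim}, some $S_tV_\theta$ lies outside $\cG$. By Theorem \ref{T2}, the corresponding triple is not regular.

Let $U^L_\theta$ be the rescaled solution with profile $\phi_\theta$. By Remark \ref{unif}, for all large $L$ the continuous family $U^L_\theta(t)$ is also at distance less than $\delta$ from $\gamma$. Hence one of these solutions blows up.
\end{proof}

\begin{proof}[Proof of (ii)]
Here the profile has to be independent of $L$. We therefore put the parameters into the Beltrami field, with a separate parameter for each scale $L_n$.

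\step{1}{The profile}
Property \eqref{Gamma} survives a small change of $\gamma$ if we decrease $\delta$, and it is invariant under translations. By Lemma \ref{basic}(b) and a partition of unity, we may assume that $\gamma$ is a finite sum
$$
\gamma(\theta)=\tfrac12\sum_{l=1}^Jc_l(\theta)\,\PP\big(\partial_{j_l}g_l\,e_{j_l}\big),\qquad j_l\in\{1,2\},\quad g_l\in C_c^\infty((1,\infty)^3),
$$
where the $c_l$ are continuous and $\sum_l|c_l|\le1$. Let $\chi\in C_c^\infty((1,\infty)^3)$ be nonnegative and equal to $1$ near the supports of the $g_l$. Fix $a>2\sum_l\|g_l\|_\infty$. For $N\ge1$ and $j=1,2,3$, define
$$
\phi=\Big(a\chi^2+2\sum_lg_l\cos(lNx_3)\Big)^{1/2}\in C_c^\infty,\qquad s_{j,\theta}=2+\sum_{l:\,j_l=j}c_l(\theta)\cos(lNx_3).
$$
Note that $s_{j,\theta}\ge1$ and $s_{3,\theta}=2$. The tensor $\Sigma_\theta=\operatorname{diag}(s_{1,\theta},s_{2,\theta},s_{3,\theta})$ is divergence-free, and
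$$
V_\theta:=\tfrac12\PP\dive(\phi^2\Sigma_\theta)=\tfrac12\sum_lc_l(\theta)\,\PP\big(\cos(lNx_3)\,\partial_{j_l}(\phi^2)\,e_{j_l}\big).
$$
No derivative in the last sum falls on a cosine. By Lemma \ref{basic}(a), $V_\theta\rightsquigarrow\gamma(\theta)$ as $N\to\infty$. We apply Proposition \ref{limit} with $b_n=0$, together with Remark \ref{unif}. Choosing first $t_*>0$ small and then $N$ large, we obtain
\begin{equation}\label{close}
\max_\theta\|S_{t_*}V_\theta-\gamma(\theta)\|_3<\delta.
\end{equation}
From now on $t_*$, $N$ and $\phi$ are fixed.

\step{2}{A Beltrami field for one scale}
For each $j$ let $\beta_{j,\theta}$ be a real, smooth, compactly supported function of the two variables other than $x_j$. We require that it vanish at the origin and equal $\sqrt{2s_{j,\theta}}$ on $\supp\phi$. We obtain it by multiplying $\sqrt{2s_{j,\theta}}$ by a fixed cut-off, which is possible because $\supp\phi\subset(1,\infty)^3$. Write $\beta_{j,\theta}(y)=\int_{e_j^\perp}\hat\beta_{j,\theta}(\eta)e^{i\eta\cdot y}\,\de\eta$.

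On the open hemisphere centred at $e_j$ choose a smooth unit tangent field $f_j$, and put $p_j(\xi)=f_j(\xi)+i\,\xi\wedge f_j(\xi)$. Then $i\xi\wedge p_j(\xi)=p_j(\xi)$. Let $\psi\in C_c^\infty(\{|\eta|<1\})$ equal $1$ near the origin. Define
$$
B_{L,\theta}(x)=\sum_{j=1}^3\operatorname{Re}\int_{e_j^\perp}\psi\Big(\frac\eta L\Big)\hat\beta_{j,\theta}(\eta)\,p_j(\xi)\,e^{i\xi\cdot x}\,\de\eta,\qquad\xi=\frac\eta L+\sqrt{1-\frac{|\eta|^2}{L^2}}\;e_j.
$$
This is a Beltrami field, and it is bounded uniformly in $L$ and $\theta$. It is the Fourier transform of a smooth density on the sphere. So, for fixed $L$, it tends to zero as $|x|\to\infty$, uniformly in $\theta$.

Since $L\xi\cdot y=\eta\cdot y+Ly_j+O(|\eta|^2|y|/L)$, we have
$$
B_{L,\theta}(Ly)=\sum_j\beta_{j,\theta}(y)\operatorname{Re}\big(p_j(e_j)e^{iLy_j}\big)+O(1/L),
$$
uniformly in $\theta$ and for bounded $y$. This has two consequences as $L\to\infty$. First, $B_{L,\theta}(x)\to0$ uniformly in $\theta$ and for bounded $x$, because $\beta_{j,\theta}(0)=0$. Second, on $\supp\phi$ we have the weak-$*$ convergence
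\begin{equation}\label{stress}
(B_{L,\theta}\otimes B_{L,\theta})(L\,\cdot)\to\sum_j\tfrac12\beta_{j,\theta}^2\,(I-e_j\otimes e_j)=(\tr\Sigma_\theta)I-\Sigma_\theta,
\end{equation}
and this remains true if $\theta$ is replaced on the left by $\theta_L\to\theta$. The effective datum of this stress, with $M=1$, is $V_\theta$.

\step{3}{Superposition of the scales}
Put $\rho_0=0$. Given $\rho_{n-1}$, choose $L_n\ge\rho_{n-1}+n$ such that $|B_{L_n,\theta}(x)|\le2^{-n}$ for $|x|\le\rho_{n-1}$ and all $\theta$. Then choose $\rho_n$ so large that $L_n\supp\phi\subset\{|x|\le\rho_n\}$ and
$$
\sum_{k\le n}\sup_\theta|B_{L_k,\theta}(x)|\le2^{-n}\qquad\text{for }|x|\ge\rho_n.
$$
For $\bth=(\theta_n)\in\Theta^{\mathbb N}$, let $B_{\bth}=\sum_nB_{L_n,\theta_n}$. The series converges locally uniformly in $x$, and uniformly in $\bth$. On the shell $\rho_{n-1}\le|x|\le\rho_n$, which contains $L_n\supp\phi$, we have
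\begin{equation}\label{shell}
|B_{\bth}-B_{L_n,\theta_n}|\le3\cdot2^{-n}.
\end{equation}
Thus the $B_{\bth}$ are uniformly bounded Beltrami fields.

Let $U_n^{\bth}$ be the solution with datum $\curl(\phi\,B_{\bth}(L_n\,\cdot))$. This datum depends continuously on $\bth$ in $L^3$, for the product topology. By \eqref{stress}, \eqref{shell}, Proposition \ref{limit} and the subsequence argument of Remark \ref{unif},
$$
\sup_{\bth}\|U_n^{\bth}(t_*)-S_{t_*}V_{\theta_n}\|_3\to0\qquad\text{as }n\to\infty.
$$
By \eqref{close}, there is $n_0$ such that $\|U_n^{\bth}(t_*)-\gamma(\theta_n)\|_3<\delta$ for all $n\ge n_0$ and all $\bth$.

Consider the map that replaces $\theta_n$ by $\theta_n-\Gamma(U_n^{\bth}(t_*))$ for $n\ge n_0$ and leaves the other coordinates unchanged. By \eqref{Gamma}, it sends the compact convex set $\Theta^{\mathbb N}$ continuously into itself. By the Schauder--Tychonoff theorem it has a fixed point $\bth$. For this $\bth$ we have $\Gamma(U_n^{\bth}(t_*))=0$, so $U_n^{\bth}$ blows up for every $n\ge n_0$. We conclude by taking $M=\|B_{\bth}\|_\infty$ and $B=B_{\bth}/M$.
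\end{proof}

\section{Vortex reconnection}\label{S6}

\begin{proof}[Proof of Theorem \ref{T4}]
By rescaling we may take $\nu=1$. A zero of a vector field is hyperbolic if the gradient there has no eigenvalue on the imaginary axis. Such zeros persist under small $C^1$ perturbations. By Proposition \ref{known}, the set
$$
\mathcal V=\{W\in\cG:\ \curl S_TW\text{ has a hyperbolic zero}\}
$$
is open in $L^3_\sigma$.

\step{1}{A compactly supported element of $\mathcal V$}
Let $B'$ be the field \eqref{abc} with $a_1=a_2=a_3=1$. It vanishes at $\frac{3\pi}4(1,1,1)$, where its gradient has eigenvalues $-\sqrt2$, $1/\sqrt2$, $1/\sqrt2$. Let $\psi\in C_c^\infty$ satisfy $\psi(0)=1$, and put $h_0=\curl(\psi(\cdot/\rho)B')$. As $\rho\to\infty$, we have $\curl e^{T\Delta}h_0\to e^{-T}B'$ in $C^1_{\rm loc}$. So we can fix $\rho$ such that $\curl e^{T\Delta}h_0$ has a hyperbolic zero. Since $S_T(\varepsilon h_0)=\varepsilon e^{T\Delta}h_0+o(\varepsilon)$ in $C_b^2$, the field $h=\varepsilon h_0$ belongs to $\mathcal V$ for small $\varepsilon>0$.

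\step{2}{The large datum}
Let $B=(\sin x_3,\cos x_3,0)$. It satisfies $|B|=1$ and has mean stress $R=\frac12\operatorname{diag}(1,1,0)$. Take
$$
\phi=\chi+\varepsilon'(1+|x|^2)^{-2},
$$
with $\chi$ as in Lemma \ref{basic}(c). If $\|\nabla\chi\|_3$ and $\varepsilon'>0$ are small enough, then
$$
h-\tfrac12(3M)^2\,\PP\dive(\phi^2R)\in\mathcal V.
$$
Put $u_0=h+3M\curl(\phi\,B(N\,\cdot))$. By Proposition \ref{limit}, for large $N$ the solution is global and its vorticity has a hyperbolic zero at time $T$. We have $\phi(0)\ge1$ and $3>e$. Evaluating the heat flow at time $N^{-2}$ as in Lemma \ref{size}, we get $\|u_0\|_{\dot B^{-1}_{\infty,\infty}}\ge M$ for large $N$.

\step{3}{The vortex lines at time $0$}
The function $\phi$ is positive, and $|\nabla\phi|+|\nabla^2\phi|+|\curl h|\le C\phi$ with $C$ independent of $N$. Therefore
$$
\big|\curl u_0-3MN^2\phi\,B(N\,\cdot)\big|\le C'N\phi,
$$
and $\curl u_0$ has no zeros for large $N$. Thus one vortex line at time $T$ is a single point, and no vortex line at time $0$ is. No homeomorphism can map one family onto the other.
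\end{proof}

\end{document}
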